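\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{qn}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conv}[theorem]{Convention}

\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\GG}{\mathcal G}
\newcommand{\YY}{\mathcal Y}
\newcommand{\hG}{\widehat G}
\newcommand{\hH}{\widehat H}
\newcommand{\hd}{\widehat d}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Subcomplexes of groups and CT maps]{Coning off distorted subgroups and Cannon-Thurston maps for subcomplexes of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67}
\keywords{Complexes of groups, Cannon-Thurston map, coned-off Cayley graph, Floyd boundary}

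\begin{abstract}
Let a hyperbolic group $G$ be the fundamental group of a complex of hyperbolic groups with quasiisometrically embedded local maps and hyperbolic universal cover $B$. Sardar and Tomar asked whether the fundamental group of a subcomplex admits a Cannon-Thurston (CT) map to $G$. We prove that it is hyperbolic and does admit one, provided that its universal cover is quasiisometrically embedded in $B$ and that $B$ is CAT(0) or, more generally, has bounded fillings. The dimension is arbitrary, the action need not be acylindrical, and the local groups may be distorted in $G$. Without a condition on fillings the answer is negative.

This is an application of a general theorem on coning off subgroups that need not be quasiconvex. The theorem also contains the known existence results for normal subgroups, for subgraphs of groups and for pullbacks of extensions. Its proof uses Dehn's algorithm in the coned-off graph in place of ladders and flaring.
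\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finitely generated group and $\PP$ a finite family of subgroups. Coning off their cosets in a Cayley graph, as in \cite{farb}, produces a graph $\hG$. If $G$ is hyperbolic and the members of $\PP$ are quasiconvex, then $\hG$ is hyperbolic \cite{DM}. In this situation Sardar and Tomar proved a result whose form for groups is the following.

\smallskip
{\em {\bf Theorem} \textup{(\cite[Theorem 1]{ST})}{\bf.} Let $H<G$ be hyperbolic groups, coned off along compatible families of subgroups that are quasiconvex in $G$. If $\hH\to\hG$ satisfies Mitra's criterion, then $H\to G$ admits a Cannon-Thurston map.}
\smallskip

A \emph{Cannon-Thurston (CT) map} is a continuous extension $H\cup\partial H\to G\cup\partial G$ of the inclusion. The first nontrivial example is due to Cannon and Thurston \cite{CT}. Mitra constructed CT maps for hyperbolic normal subgroups \cite{mitra-ct} and for vertex groups of graphs of groups \cite{mitra-trees}, while Baker and Riley \cite{BR} showed that they can fail to exist. The subgroups in Mitra's theorems are usually distorted, so they may not be coned off in the theorem above.

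\begin{qn}\label{question}
Suppose the subgroups that are coned off are distorted in $G$. When does control of $\hH\to\hG$ still give a CT map for $H\to G$?
\end{qn}

We replace quasiconvexity by a much weaker condition. Consider polygons in $G$ each of whose sides is an edge or an intrinsic geodesic in a coset of a member of $\PP$. We call $\PP$ \emph{slim} if such polygons are slim in $G$, with a constant depending only on the number of sides. We call a finitely generated subgroup $H$ \emph{relatively undistorted} if $\hH\to\hG$ is a quasiisometric (qi) embedding, where $H$ is coned off along a finite family $\QQ$ of quasiconvex subgroups of conjugates of members of $\PP$. See Definitions \ref{def slim} and \ref{def undist}.

\smallskip
{\em {\bf Theorem 1} \textup{(Theorem \ref{main})}{\bf.} Let $G$ be a hyperbolic group and $\PP$ a slim family of hyperbolic subgroups with $\hG$ hyperbolic. Let $H<G$ be relatively undistorted.

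\textup{(1)} $H$ is hyperbolic and at most exponentially distorted in $G$.

\textup{(2)} The inclusion $H\to G$ admits a CT map.

\textup{(3)} $H$ is quasiconvex in $G$ if and only if the word metrics of $H$ and $G$ are bi-Lipschitz equivalent on each member of $\QQ$.}
\smallskip

The boundary map does not in fact need $G$ to be hyperbolic.

\smallskip
{\em {\bf Theorem 2} \textup{(Theorem \ref{floyd})}{\bf.} Let $G$ be any finitely generated group and $\PP$ a slim family of hyperbolic subgroups with $\hG$ hyperbolic. If $H<G$ is hyperbolic and relatively undistorted, then the inclusion extends continuously from $\partial H$ to each exponential Floyd boundary of $G$. If $G$ is relatively hyperbolic, it extends continuously to the Bowditch boundary.}

\medskip
{\bf A problem on complexes of hyperbolic groups}

Following \cite{ST}, a \emph{complex of hyperbolic groups} is a developable complex of groups $(\GG,\YY)$ over a finite connected simplicial complex, with hyperbolic local groups, qi embedded local maps and hyperbolic universal cover.

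\smallskip
{\bf Problem} (\cite[Problem 2]{ST}){\bf.} {\em Let $(\GG,\YY)$ and its restriction to a connected subcomplex $\YY_1$ be complexes of hyperbolic groups, with universal covers $B,B_1$ and hyperbolic fundamental groups $G,G_1$. Assume that $G_1\to G$ is injective and that $B_1\to B$ admits a CT map. Must $G_1\to G$ admit a CT map?}
\smallskip

Positive answers were known in three situations.
\begin{itemize}
\item $\YY$ is a graph. This is due to Mitra \cite{mitra-trees} for a vertex, and to Kapovich and Sardar \cite{KS} for a subgraph. Halder and Sardar \cite{HS} extended it to certain subgraphs of subgroups.
\item All local maps have finite index image. This is due to Mj and Sardar \cite{MS} for a vertex, and to Krishna and Sardar \cite{KrS} when $B_1\to B$ is a qi embedding.
\item All local groups are quasiconvex in $G$, as in Martin's acylindrical combination theorem \cite{martin}, and $B_1\to B$ satisfies Mitra's criterion \cite{ST}.
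\end{itemize}

We remove these restrictions on the dimension and on the local groups. Say that $B$ has \emph{bounded fillings} if edge loops of bounded length bound chains of boundedly many triangles. This holds if $B$ is CAT(0), if it is locally finite, or if it has a finite Dehn function.

\smallskip
{\em {\bf Theorem 3} \textup{(Corollary \ref{subcomplex})}{\bf.} Let $(\GG,\YY)$ be a complex of hyperbolic groups whose fundamental group $G$ is hyperbolic and whose universal cover $B$ has bounded fillings. Let $\YY_1\subset\YY$ be a connected subcomplex such that $G_1\to G$ is injective and $B_1\to B$ is a qi embedding. Then $G_1$ is hyperbolic and $G_1\to G$ admits a CT map. If the vertex groups of $\YY_1$ are quasiconvex in $G$, then so is $G_1$.}
\smallskip

Some hypothesis on $B$ beyond hyperbolicity is needed.

\smallskip
{\em {\bf Theorem 4} \textup{(Example \ref{counter})}{\bf.} The Problem as stated has a negative answer, even when $B_1\to B$ is a quasiisometry.}
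\smallskip

Theorem 3 contains the theorems of \cite{mitra-trees,KS,MS,KrS} on the Problem. We also apply Theorem 1 to hyperplane stabilizers in cube complexes and to subgroups of hyperbolic extensions. We do not recover the metric space versions of those theorems, or the results of \cite{HS} on distorted inclusions of vertex groups. We also leave open whether, for distorted local groups, Mitra's criterion can replace the qi embedding in Theorem 3.

The idea of the proof is as follows. Given $x\in H$, we apply Dehn's algorithm in $\hG$ to a geodesic of $G$ from $1$ to $x$, and then push the result into $H$. Slimness lets each step move the path only a bounded distance in $G$. Steps taken far from $1$ are harmless, and those taken near $1$ can be arranged in few parallel rounds. This joins the points of the final path that are far from $1$ in $H$ to $x$, by short detours around a large ball of $G$.

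Our cut-and-paste lemmas adapt the pigeonhole argument of Short \cite{short}. The definition of a relatively undistorted subgroup is modelled on the description of relative quasiconvexity in \cite{MW}. Theorem 1(3) is in the spirit of the principle of Mj and Sardar \cite{MS2} that distortion comes from fibers.

\subsection{Outline of the paper}
Section \ref{sec2} lists the standard facts we use. Section \ref{sec3} develops the geometry of slim families and proves Theorems 1 and 2. Section \ref{sec4} shows that bounded fillings imply slimness and deduces Theorem 3. Section \ref{sec5} contains further applications and the counterexample.

\section{Preliminaries}\label{sec2}

\subsection{Notation}
A finitely generated group $G$ is identified with its Cayley graph for a finite symmetric generating set not containing $1$. We write $d_G$ for the metric, $|g|_G=d_G(1,g)$, and $N_C(A)$ for the closed $C$-neighborhood of $A$ in $G$. Paths are edge paths, points are vertices, and $\ell(\alpha)$ is the length of $\alpha$. A path \emph{avoids $B(r)$} if all its vertices satisfy $|g|_G\ge r$.

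If $H<G$ is finitely generated, a bound on $d_G(h,h')$ gives a bound on $d_H(h,h')$. We refer to this as \emph{properness}. The letter $K$ denotes constants that may grow from one occurrence to the next. They depend only on the groups and generating sets, and on parameters quantified before them.

\subsection{Hyperbolic graphs}
A graph is $\delta$-hyperbolic if its geodesic triangles are $\delta$-slim. We take $\delta$ to be a positive integer.

\begin{lemma}\label{standard}
For a $\delta$-hyperbolic graph there are integers $k,D_0,c\ge1$ such that the following hold.

\textup{(1)} If $\ell(\alpha)\ge1$, every vertex of a geodesic with the same endpoints as $\alpha$ is within $\delta\log_2\ell(\alpha)+2$ of $\alpha$.

\textup{(2)} A $k$-local geodesic from $x$ to $y$ has length at most $D_0(d(x,y)+1)$, and lies within $D_0$ of any geodesic from $x$ to $y$.

\textup{(3)} If $p$ is a nearest point projection to a geodesic $\gamma$, then $d(p(a),p(b))\le c$ whenever $d(a,b)\le\max\{1,d(a,\gamma)\}$.
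\end{lemma}

Parts (1) and (2) are \cite[III.H.1.6 and III.H.1.13]{BH}, and (3) is the usual contraction property of geodesics. We also use stability of quasigeodesics \cite[III.H.1.7]{BH} and the following criterion.

\begin{lemma}[{\cite[Proposition 5.1]{HM}}]\label{cycles}
A connected graph that is not hyperbolic contains arbitrarily long $18$-bi-Lipschitz embedded cycles.
\end{lemma}

\subsection{Floyd metrics and Cannon-Thurston maps}
Fix $\kappa\in(0,1)$ and give each edge $e$ of $G$ the length $\kappa^{d_G(1,e)}$. The resulting path metric $\rho$ is the \emph{Floyd metric} \cite{floyd}. It has finite diameter, and the points added to $G$ in its completion form the \emph{Floyd boundary}. If a path of length $\ell$ from $x$ to $y$ avoids $B(r)$, then $\rho(x,y)\le\ell\kappa^r$.

\begin{lemma}\label{floyd facts}
\textup{(1) (\cite[Lemma 4.10]{BHK})} If $G$ is hyperbolic and $\kappa$ is close enough to $1$, there is $K$ such that $\kappa^{(x.y)_1}\le K\rho(x,y)$ for all $x\ne y$ in $G$. Here $(x.y)_1$ is the Gromov product.

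\textup{(2) (\cite{gerasimov})} If $G$ is relatively hyperbolic, then for some $\kappa$ the identity of $G$ extends continuously from the Floyd completion to the Bowditch completion.
\end{lemma}

\begin{lemma}[Mitra's criterion, {\cite[Lemma 2.1]{mitra-trees}}]\label{mitra}
Let $H<G$ be hyperbolic groups. If $d_G(1,[x,y]_G)\to\infty$ uniformly as $d_H(1,[x,y]_H)\to\infty$, where $x,y\in H$, then $H\to G$ admits a CT map.
\end{lemma}

\section{Electric geometry of slim families and CT maps}\label{sec3}

\subsection{Broken paths}
Let $G$ be finitely generated and let $\PP$ be a finite indexed family of hyperbolic subgroups. Choose a generating set $S$ of $G$ containing a chosen finite generating set of each $P\in\PP$. Each coset $gP$ then carries a copy of the Cayley graph of $P$.

A \emph{side} is either an edge of $G$ or a \emph{coset side}, that is, a geodesic of one of the graphs $gP$, possibly of length zero. A \emph{broken path} is a path together with a decomposition $\lambda_1*\dots*\lambda_m$ into sides. The endpoints of the sides are its \emph{corners}. Its \emph{type} is the sequence recording the label $s\in S$ of each edge side and the group $P\in\PP$ of each coset side.

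Let $\hG$ be the graph with vertex set $G$ in which distinct $g,g'$ are adjacent if $g^{-1}g'$ lies in $S$ or in a member of $\PP$. It is quasiisometric to Farb's coned-off graph. Its metric $\hd$ satisfies $\hd\le d_G$, and $\hd(x,y)$ is the least number of sides of a broken path from $x$ to $y$. Each side has $\hd$-diameter at most $1$.

\begin{defn}\label{def slim}
The family $\PP$ is \emph{slim} if for every $L$ there is $C$ with the following property. Whenever $\lambda$ is a side and $\alpha$ is a broken path with the same endpoints and at most $L$ sides, we have $\lambda\subset N_C(\alpha)$.
\end{defn}

For example, a family of quasiconvex subgroups of a hyperbolic group is slim, because its sides are uniform quasigeodesics.

\begin{lemma}\label{enlarge}
Let $\PP$ be slim, and let $\PP'$ be a finite family of quasiconvex subgroups of conjugates of members of $\PP$. Then $\PP'$ is slim for any choice of generating sets. If $\PP\subset\PP'$, the two metrics $\hd$ are bi-Lipschitz equivalent.
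\end{lemma}

\begin{proof}
Let $Q$ be quasiconvex in $gPg^{-1}$. Right multiplication by $g$ is a qi embedding $hQ\to hgP$ that moves points by $|g|_G$. By stability, a $Q$-side from $x$ to $y$ is at bounded Hausdorff distance from a $P$-side from $xg$ to $yg$.

Given $\lambda$ and $\alpha$ for $\PP'$, replace every coset side in this way, and restore connectedness with paths of bounded length. The number of sides stays bounded, so slimness of $\PP$ applies. The last assertion holds because $Q$ has bounded diameter in $\hG$.
\end{proof}

From now on $\PP$ is slim. The next lemma is our main use of the group structure.

\begin{lemma}\label{replace}
For every $L$ there is an integer $C\ge1$ such that the following holds. Let $\alpha,\beta$ be broken paths with the same endpoints and at most $L$ sides each. Then there is a broken path $\beta'$, with the same type and endpoints as $\beta$, such that
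\[\beta'\subset N_C(\alpha)\qquad\text{and}\qquad \ell(\beta')\le C(\ell(\alpha)+1).\]
\end{lemma}

\begin{proof}
Among the paths with this type and these endpoints, choose $\beta'=\lambda_1*\dots*\lambda_m$ with $(\ell(\lambda_1),\dots,\ell(\lambda_m))$ lexicographically least. Let $C_0$ be the slimness constant for $2L$, and let $b$ be the size of a closed ball of radius $C_0$ in $G$.

We claim that for $i<j$ at most $2b$ pairs $(a,q)\in\lambda_i\times\lambda_j$ satisfy $d_G(a,q)\le C_0$. This is clear if one of the two sides is an edge. Otherwise it suffices to show that such a pair is determined by $a^{-1}q$.

Suppose that $(a,q)\neq(a',q')$ and $a^{-1}q=a'^{-1}q'$. Then $a\ne a'$, and we may assume that $a$ precedes $a'$. The element $u=aa'^{-1}=qq'^{-1}$ preserves the cosets of both sides. Replace the part of $\beta'$ from $a$ to $q$ by the $u$-translate of the part from $a'$ to $q'$. Then straighten the $i$-th and $j$-th sides in their cosets. The type, the endpoints and the first $i-1$ sides are unchanged, and the $i$-th side is shorter. This contradicts minimality and proves the claim.

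By slimness, $\lambda_i$ lies within $C_0$ of the union of $\alpha$ and the other sides of $\beta'$. So all but at most $2bL$ of its vertices lie in $N_{C_0}(\alpha)$. A side has no repeated vertex, whence $\ell(\lambda_i)\le b(\ell(\alpha)+1)+2bL$. Finally, $\beta'$ is connected, starts on $\alpha$, and has at most $2bL^2$ vertices outside $N_{C_0}(\alpha)$. Thus it lies in $N_{C_0+2bL^2}(\alpha)$.
\end{proof}

\begin{lemma}\label{fill}
For every $L$ there is $C$ such that each closed broken path $\alpha$ with at most $L$ sides is, as a $1$-chain, a sum of closed paths of length at most $C$ lying in $N_C(\alpha)$.
\end{lemma}

\begin{proof}
We use induction on the number $j$ of coset sides, for all $L$ at once. The case $j=0$ is trivial, and sides of length zero can be discarded. Otherwise let $\lambda$ be a coset side with vertices $a_0,\dots,a_t$, and let $\alpha'$ be the rest of $\alpha$.

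By slimness there are paths $\tau_i$ of length at most $C_0=C_0(L)$ from $a_i$ to points $q_i$ of $\alpha'$, with $\tau_0$ and $\tau_t$ trivial. Consider the loops formed by the edge $a_{i-1}a_i$, the path $\tau_i$, the part of $\alpha'$ from $q_i$ to $q_{i-1}$, and the reverse of $\tau_{i-1}$. Their sum is $\alpha$. Each lies in $N_{C_0}(\alpha)$ and has at most $L+2C_0$ sides, of which at most $j-1$ are coset sides. The inductive hypothesis applies to them.
\end{proof}

\subsection{Tightening}\label{tightening}
Assume from now on that $\hG$ is $\delta$-hyperbolic. Let $k,D_0$ be as in Lemma \ref{standard}. In this subsection $C$ is the constant of Lemma \ref{replace} for $L=k$.

Suppose that a subpath $\sigma$ of a broken path consists of $m\le k$ sides, and that its endpoints are at $\hd$-distance less than $m$. By Lemma \ref{replace} we can replace $\sigma$ by a broken path with fewer sides that lies in $N_C(\sigma)$ and has length at most $C(\ell(\sigma)+1)$. We call this a \emph{move}. If $\alpha'$ results from $\alpha$ by $j$ moves, then
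\begin{equation}\label{moves}
\alpha'\subset N_{Cj}(\alpha),\qquad \ell(\alpha')+1\le(C+1)^j(\ell(\alpha)+1).
\end{equation}
A broken path is \emph{tight} if it admits no move. Its corners then form a $k$-local geodesic of $\hG$. A path with $n$ sides admits at most $n$ successive moves, so it can always be tightened. For paths of small $\hd$-diameter this can be done with much less displacement than \eqref{moves} suggests.

\begin{lemma}\label{parallel}
There is $K$ such that the following holds for $r,n\ge1$. If $\alpha$ has at most $n$ sides and its set of corners has $\hd$-diameter at most $r$, then $\alpha$ can be tightened so that all intermediate paths lie in $N_{K\sqrt{rn}}(\alpha)$.
\end{lemma}

\begin{proof}
If $r>n$, use \eqref{moves}. Otherwise put $m=\lceil\sqrt{rn}\rceil$ and cut $\alpha$ into at most $n/m+1$ pieces with at most $m$ sides each. Tighten each piece separately. By \eqref{moves} this takes place in $N_{Cm}(\alpha)$.

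Each piece now has at most $2D_0r$ sides, so the whole path has at most $2D_0r(n/m+1)\le4D_0\sqrt{rn}$ sides. Tighten it and apply \eqref{moves} again.
\end{proof}

\begin{prop}\label{straighten}
There are $K,D\ge1$ such that the following holds. Let $x\in G$, $|x|_G\le n$ and $1\le r\le n$. Then there is a broken path $\alpha$ from $1$ to $x$ with these properties.

\textup{(1)} It has at most $n$ sides, $\ell(\alpha)\le e^{Kn}$ and $\alpha\subset N_{Kn}(1)$. Its corners are within $\hd$-distance $D$ of a geodesic of $\hG$ from $1$ to $x$.

\textup{(2)} Each vertex $z$ of $\alpha$ with $|z|_G\ge K\sqrt{rn}$ is joined to $x$ by a path in $G$ of length at most $Kn$ that avoids $B(r)$.
\end{prop}

\begin{proof}
Call $\hd(1,g)$ the \emph{height} of $g$. Put $R=r+C+1$, and call a corner \emph{high} if its height exceeds $R$. Start with a geodesic $\gamma$ of $G$ from $1$ to $x$, regarded as a broken path whose sides are edges.

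{\bf Step 1.} For as long as possible, perform moves on subpaths all of whose corners are high. Let $\alpha_1$ be the result. Every vertex of a replaced subpath has height, and hence word length, greater than $r+C$.

Undo the moves one at a time. This joins any vertex $z$ of $\alpha_1$ to $\gamma$ by a concatenation of at most $n$ paths of length at most $C$, each ending on a replaced subpath. Each of these paths avoids $B(r)$. Continuing outward along $\gamma$, we obtain:

\smallskip
$(*)$ \emph{Each vertex $z$ of $\alpha_1$ with $|z|_G\ge r$ is joined to $x$ by a path of length at most $(C+1)n$ that avoids $B(r)$.}
\smallskip

{\bf Step 2.} Every maximal subpath of $\alpha_1$ with only high corners is tight, and it starts at height at most $R+1$. Unless it is terminal, it also ends at height at most $R+1$, and so has at most $D_0(2R+3)$ sides.

Let $y$ be the last corner of $\alpha_1$ of height at most $R+1+D_0+\delta$. If $x$ is not high, then $y=x$. Otherwise $y$ lies on the terminal high subpath $\tau$, which starts at some corner $y_0$. The part of $\tau$ from $y_0$ to $y$ has at most $Kr$ sides by Lemma \ref{standard}(2). In both cases, all corners of $\alpha_1$ up to $y$ have height at most $Kr$.

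The corners of $\tau$ lie within $D_0+\delta$ of $[1,y_0]_{\hG}\cup[1,x]_{\hG}$. Those after $y$ are too high to be that close to $[1,y_0]_{\hG}$. Hence they are within $D_0+\delta$ of $[1,x]_{\hG}$, and $y$ is within $D_0+\delta+1$ of it.

{\bf Step 3.} Tighten the part of $\alpha_1$ from $1$ to $y$ by Lemma \ref{parallel}, and call the resulting path from $1$ to $x$ $\alpha$. Then $\alpha\subset N_{K_1\sqrt{rn}}(\alpha_1)$ for some constant $K_1$. The new corners are within $D_0$ of $[1,y]_{\hG}$, and therefore boundedly close to $[1,x]_{\hG}$. At most $n$ moves were made in all, so (1) follows from \eqref{moves}.

A vertex $z$ of $\alpha$ with $|z|_G\ge(K_1+1)\sqrt{rn}$ is joined to $\alpha_1$ by a path of length at most $K_1n$ that avoids $B(\sqrt{rn})$. Since $\sqrt{rn}\ge r$, part (2) follows from $(*)$.
\end{proof}

\subsection{Relatively undistorted subgroups}

\begin{defn}\label{def undist}
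A finitely generated subgroup $H<G$ is \emph{relatively undistorted} if it has a finite family $\QQ$ of subgroups such that each member of $\QQ$ is a quasiconvex subgroup of a conjugate of a member of $\PP$, and the inclusion $\hH\to\hG$ is a qi embedding. Here $\hH$ is formed using $\QQ$.
\end{defn}

\begin{conv}\label{conv}
For the rest of this section $\PP$ is slim, $\hG$ is hyperbolic, and $H$ is relatively undistorted with family $\QQ$. By Lemma \ref{enlarge} we may assume that $\QQ\subset\PP$, and that $S$ contains a generating set $T$ of $H$ which contains the generators of the members of $\QQ$. An \emph{$H$-broken path} is a broken path that starts in $H$ and whose type involves only $T$ and $\QQ$. It is a path in the Cayley graph of $H$. We put
\[W_D=\{g\in G:\hd(g,H)\le D\}.\]
\end{conv}

The qi embedding has two consequences that we use repeatedly. First, points of $H$ at bounded $\hd$-distance are joined by an $H$-broken path with boundedly many sides. Second, $H$ is quasiconvex in $\hG$.

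\begin{lemma}\label{retract}
For every $D$ there is $K$ such that if $h,h'\in H$ are joined by a path of length $\ell$ in $W_D$, then $d_H(h,h')\le K\ell$.
\end{lemma}

\begin{proof}
For $g\in W_D$, let $\alpha_g$ have least length among the broken paths with at most $D$ sides that run from a point of $H$ to $g$. Let $\pi(g)\in H$ be its initial point. Then $\pi$ is the identity on $H$, so it suffices to bound $d_H(\pi(g),\pi(g'))$ when $g,g'\in W_D$ are adjacent in $G$.

The paths $\alpha_g,\alpha_{g'}$ and the edge $gg'$ form a broken path $\alpha$ from $\pi(g)$ to $\pi(g')$ with at most $2D+1$ sides. By Lemma \ref{replace} there is an $H$-broken path $\beta\subset N_C(\alpha)$ with the same endpoints and at most $L$ sides, where $L$ and $C$ depend only on $D$. Let $b$ be the size of a closed ball of radius $C$ in $G$.

We claim that at most $2b$ points of $H$ lie within $C$ of any one side $\mu$ of $\alpha$. This is clear for an edge. Let $\mu$ be a coset side, say of $\alpha_g$, and suppose the claim fails. Then there are distinct $a,a'\in H$ and distinct $q,q'\in\mu$ with $a^{-1}q=a'^{-1}q'$. We may assume that $q$ precedes $q'$.

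The element $u=a'a^{-1}=q'q^{-1}$ lies in $H$ and preserves the coset of $\mu$. Follow the $u$-translate of $\alpha_g$ up to $uq=q'$, and then follow $\alpha_g$ from $q'$ to $g$. After straightening in the coset of $\mu$, this is a broken path from $H$ to $g$ that has the type of $\alpha_g$ and is shorter. This is a contradiction.

Thus $\beta$ visits at most $2b(2D+1)$ points, which bounds $d_H(\pi(g),\pi(g'))$.
\end{proof}

\begin{cor}\label{exp}
For every $D$ there is $K$ such that if $h\in H$ is joined to $w$ by a path of length $\ell$ in $W_D$, then
\[|h|_H\le K\big(e^{K|w|_G}+\ell\big).\]
In particular, $|h|_H\le Ke^{K|h|_G}$ for all $h\in H$.
\end{cor}

\begin{proof}
Tighten a geodesic of $G$ from $1$ to $w$. By \eqref{moves} the result has length at most $e^{K|w|_G}$. By Lemma \ref{standard}(2) and quasiconvexity of $H$ in $\hG$, it lies in $W_{D'}$ for some $D'\geq D$ depending only on $D$. Append the given path and apply Lemma \ref{retract}.
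\end{proof}

\begin{lemma}\label{push}
For every integer $D$ there are $K,D'$ such that the following holds. Let $\alpha$ be a broken path from $1$ to $x\in H$ with $m$ sides and with corners in $W_D$. Then there is an $H$-broken path $\beta$ from $1$ to $x$ with at most $Km$ sides and $\ell(\beta)\le e^{Km}(\ell(\alpha)+1)$, each vertex of which is joined to $\alpha$ by a path of length at most $Km$ in $W_{D'}$.
\end{lemma}

\begin{proof}
Write $\alpha=\lambda_1*\dots*\lambda_m$, with corners $g_0,\dots,g_m$. We construct points $h_i\in H$, broken paths $\sigma_i$ from $h_i$ to $g_i$ with at most $D$ sides, and $H$-broken paths $\beta_i$ from $h_{i-1}$ to $h_i$. Let $h_0=1$ and let $\sigma_0$ be empty.

Given $\sigma_{i-1}$, choose a broken path $\sigma$ with at most $D$ sides from some $h\in H$ to $g_i$. If $i=m$, choose the empty path. Since $\hd(h_{i-1},h)\le2D+1$, there is an $H$-broken path $\widetilde\beta$ from $h_{i-1}$ to $h$ with boundedly many sides. Apply Lemma \ref{replace} to $\sigma_{i-1}*\lambda_i$ and $\widetilde\beta*\sigma$. It gives a path $\beta_i*\sigma_i$ from $h_{i-1}$ to $g_i$, where $\beta_i$ has the type of $\widetilde\beta$ and $\sigma_i$ has the type of $\sigma$. In particular $\beta_i$ is $H$-broken, and we let $h_i$ be its endpoint. For a constant $C=C(D)$ we have
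\[\beta_i*\sigma_i\subset N_C(\sigma_{i-1}*\lambda_i),\qquad \ell(\beta_i*\sigma_i)\le C\big(\ell(\sigma_{i-1})+\ell(\alpha)+1\big).\]

Put $\beta=\beta_1*\dots*\beta_m$. By induction $\ell(\beta_i*\sigma_i)\le(2C)^i(\ell(\alpha)+1)$, which gives the bound on $\ell(\beta)$. Each $\sigma_{i-1}*\lambda_i$ lies in $W_{D+1}$. Using the inclusions for $i,i-1,\dots$ in turn, we join any vertex of $\beta_i$ to $\alpha$ by a path of length at most $Ci$ in $W_{D+1+C}$.
\end{proof}

We now combine these results into the central estimate. Neither $G$ nor $H$ is assumed to be hyperbolic in it.

\begin{prop}\label{key}
There is $K$ such that for every $\theta>0$ there are $\eps>0$ and $n_0$ with the following property. If $n\ge n_0$, $x\in H$ and $|x|_G\le n$, then there is an $H$-broken path $\beta$ from $1$ to $x$ such that:

\textup{(1)} $\beta$ has at most $Kn$ sides, $\ell(\beta)\le e^{Kn}$ and $\beta\subset N_{Kn}(1)$;

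\textup{(2)} each vertex $z$ of $\beta$ with $|z|_H\ge e^{\theta n}$ is joined to $x$ by a path in $G$ of length at most $Kn$ that avoids $B(\eps n)$.
\end{prop}

\begin{proof}
Let $\eps\in(0,1)$, to be chosen below, and let $n\geq1/\eps$. Take $\alpha$ from Proposition \ref{straighten} with $r=\eps n$, and let $K_1$ be the constant there. Since $H$ is quasiconvex in $\hG$, the corners of $\alpha$ lie in $W_D$ for a fixed $D$. Take $\beta$ from Lemma \ref{push}, with constants $K_2$ and $D'$. Part (1) is then immediate. Let $K_3$ be the constant of Corollary \ref{exp} for $D'$. None of $K_1,K_2,K_3$ depends on $\eps$, so we can choose $\eps$ with $K_1K_3\sqrt\eps<\theta$.

Let $z$ be a vertex of $\beta$, and let $\tau\subset W_{D'}$ be a path of length at most $K_2n$ from $z$ to $\alpha$. If $\tau$ has a vertex $w$ with $|w|_G<K_1\sqrt\eps\,n$, then
\[|z|_H\le K_3\big(e^{K_1K_3\sqrt\eps\,n}+K_2n\big)<e^{\theta n}\]
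for large $n$. So when $|z|_H\ge e^{\theta n}$, the path $\tau$ avoids $B(K_1\sqrt\eps\,n)$, and hence $B(\eps n)$. Its endpoint on $\alpha$ satisfies the hypothesis of Proposition \ref{straighten}(2), which provides the rest of the path to $x$.
\end{proof}

\subsection{Hyperbolicity of the subgroup}

\begin{prop}\label{hyperbolic}
If $G$ is hyperbolic, then so is $H$.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{cycles}, $H$ contains $18$-bi-Lipschitz embedded cycles $\sigma$ of arbitrarily large length $n$.

{\bf Step 1.} \emph{The $d_G$-diameter of $\sigma$ is $o(n)$.}
Fix $\eps>0$ and suppose that $x,y\in\sigma$ satisfy $d_G(x,y)\ge\eps n$. Let $\sigma_1,\sigma_2$ be the two arcs between them, let $\gamma=[x,y]_G$, and let $p,c$ be as in Lemma \ref{standard}(3). For each $i$, every vertex of $\gamma$ is within $c$ of $p(a)$ for some $a\in\sigma_i$.

Fix an integer $M\geq1$ with $2(4c+1)/M<\eps/4$. Cut $\sigma_i$ into at most $n/M+1$ pieces of length at most $M$. If a piece contains a point $a_0$ with $d_G(a_0,\gamma)\ge M$, then it projects to within $c$ of $p(a_0)$. Therefore all but at most $(4c+1)(n/M+1)$ vertices of $\gamma$ lie within $M+c$ of $\sigma_i$.

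For large $n$, some vertex in the middle third of $\gamma$ is thus within $M+c$ of points $a_1\in\sigma_1$ and $a_2\in\sigma_2$. By properness, $d_H(a_1,a_2)$ is bounded independently of $n$. But each arc of $\sigma$ from $a_1$ to $a_2$ passes through $x$ or $y$, and so has length at least $\eps n/3-M-c$. For large $n$ this contradicts the bi-Lipschitz bound.

{\bf Step 2.} From here on, neighborhoods are taken in $H$. The family $\QQ$ is slim in $H$ by properness, and $\hH$ is hyperbolic because it qi embeds in $\hG$. So Lemmas \ref{fill} and \ref{parallel} apply to $(H,\QQ)$.

By Step 1 and the qi embedding, $\sigma$ has diameter $o(n)$ in $\hH$. By Lemma \ref{parallel} it can be tightened inside its $o(n)$-neighborhood. Each move changes the $1$-chain by a closed broken path with boundedly many sides, and the final tight loop also has boundedly many sides. By Lemma \ref{fill}, $\sigma$ is a sum of loops of length at most a fixed $C$, all lying in its $o(n)$-neighborhood.

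Let $U$ be the subgraph spanned by the $n/1000$-neighborhood of $\sigma$. Send each vertex of $U$ to a nearest vertex of $\sigma$. For large $n$, vertices within $C$ of each other go to vertices at distance at most $18(n/500+C)<n/10$ along $\sigma$. Sending each edge to the shorter arc, we get a retraction of $U$ onto the circle $\sigma$. It has degree zero on every loop of length at most $C$, and therefore on $\sigma$. This is absurd.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{floyd}
Assume Convention \ref{conv}, and suppose that $H$ is hyperbolic. For every $\kappa\in(0,1)$ there are $K,a>0$ such that every geodesic $\omega$ of $H$, with endpoints $x$ and $y$, satisfies
\begin{equation}\label{estimate}
\rho(x,y)\le Ke^{-a\,d_G(1,\omega)}.
\end{equation}
Consequently the inclusion extends continuously from $\partial H$ to the Floyd boundary of $G$, and to the Bowditch boundary if $G$ is relatively hyperbolic.
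\end{theorem}

\begin{proof}
Let $H$ be $\delta$-hyperbolic, and fix $\theta>0$ with $e^{2\theta}\kappa<1$.

{\bf Step 1.} \emph{There are $K,\eps>0$ such that for large $n$ the following holds. If $x\in H$, $|x|_G\le n$, and $v\in[1,x]_H$ satisfies $|v|_H\ge e^{\theta n}$, then $\rho(v,x)\le Kn\kappa^{\eps n}$.}

Take $\beta$ from Proposition \ref{key}, applied with $\theta/2$. Since $\ell(\beta)\le e^{Kn}$, Lemma \ref{standard}(1) gives a path in $H$ of length at most $Kn$ from $v$ to a vertex $z$ of $\beta$. For large $n$, all vertices $h$ of this path satisfy $|h|_H\ge e^{\theta n/2}$. By Corollary \ref{exp}, the path avoids $B(\eps'n)$ for a fixed $\eps'>0$. Continue from $z$ to $x$ using Proposition \ref{key}(2), and take the smaller of the two constants $\eps,\eps'$.

{\bf Step 2.} \emph{There are $K,a>0$ such that if $\omega$ avoids $B(n)$ and $|x|_G,|y|_G\le2n$, then $\rho(x,y)\le Ke^{-an}$.}

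As $\rho$ is bounded, we may assume that $n$ is large. Call a vertex $z$ of $\omega$ \emph{far} if $|z|_H\ge e^{2\theta n}+\delta$. A far vertex is within $\delta$ in $H$ of a vertex $v$ of $[1,x]_H$ or $[1,y]_H$, and $|v|_H\ge e^{2\theta n}$. By Step 1, applied with $2n$, it is within $\rho$-distance
\[\eta=2Kn\kappa^{2\eps n}+\delta\kappa^{n-\delta}\]
of $x$ or of $y$.

Let $z$ be the last vertex of $\omega$ with $\rho(z,x)\le\eta$. Let $z'$ be the first vertex at or after $z$ with $\rho(z',y)\le\eta$. No vertex strictly between them is far. Since $\omega$ is a geodesic of $H$, its segment from $z$ to $z'$ has length at most $2e^{2\theta n}+2\delta+2$. This segment avoids $B(n)$, so
\[\rho(x,y)\le2\eta+(2e^{2\theta n}+2\delta+2)\kappa^n.\]
The right side decays exponentially in $n$ by the choice of $\theta$.

{\bf Step 3.} Let $\omega$ be arbitrary and put $R=d_G(1,\omega)$. We may assume $R\ge1$. For $j\ge0$, let $x_j$ and $y_j$ be the first and last vertices of $\omega$ with $|\cdot|_G\le2^jR$. For large $j$ these are $x$ and $y$.

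Step 2 applies with $n=R$ to the segment from $x_0$ to $y_0$. It applies with $n=2^jR$ to the segments from $x_{j+1}$ to $x_j$ and from $y_j$ to $y_{j+1}$, whenever they are nontrivial. Since $2^jR\ge R+j$,
\[\rho(x,y)\le Ke^{-aR}+2K\sum_{j\ge0}e^{-a(R+j)}.\]
This proves \eqref{estimate}.

By \eqref{estimate} and properness, $\rho(x,y)\to0$ uniformly as the Gromov product of $x$ and $y$ in $H$ tends to infinity. So the inclusion is uniformly continuous for the uniform structure of the compact space $H\cup\partial H$, and it extends to a map into the Floyd completion. The last assertion follows from Lemma \ref{floyd facts}(2).
\end{proof}

\begin{theorem}\label{main}
Assume Convention \ref{conv}, and suppose that $G$ is hyperbolic.

\textup{(1)} $H$ is hyperbolic and at most exponentially distorted in $G$.

\textup{(2)} There is $K$ such that $d_G(1,[x,y]_H)\le Kd_G(1,[x,y]_G)+K$ for all $x,y\in H$. In particular, $H\to G$ admits a CT map.

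\textup{(3)} $H$ is quasiconvex in $G$ if and only if there is $K$ with $|q|_H\le K|q|_G$ for all $Q\in\QQ$ and $q\in Q$. This holds if each $Q\in\QQ$ is quasiconvex in $G$.
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{hyperbolic} together with Corollary \ref{exp}.

For (2), we may assume $x\ne y$. Choose $\kappa$ as in Lemma \ref{floyd facts}(1). Then \eqref{estimate} gives $d_G(1,[x,y]_H)\le K(x.y)_1+K$, and we have $(x.y)_1\le d_G(1,[x,y]_G)$. The CT map exists by properness and Lemma \ref{mitra}.

In (3) the condition is necessary because quasiconvex subgroups are undistorted. It holds when each $Q$ is quasiconvex in $G$, since $|q|_H\le|q|_Q$. Now assume the condition. By Proposition \ref{key}(1), for large $n$, any $x\in H$ with $|x|_G\le n$ is a product of at most $Kn$ elements of $T\cup\bigcup\QQ$, each of length at most $2Kn$ in $G$. Hence $d_H\le Kd_G^2$ on $H$.

Quasiconvexity follows by a standard argument. Let $\gamma$ be a geodesic of $G$ with endpoints in $H$, and let $v\in\gamma$ be at maximal distance $r\geq1$ from $H$. Go a distance $2r$ along $\gamma$ from $v$ in each direction, stopping at an endpoint if necessary. Join the two points reached to nearest points of $H$, and join those by a geodesic of $H$. The resulting path has length at most $2r+K(6r)^2$ and stays at distance at least $r$ from $v$. Lemma \ref{standard}(1) now bounds $r$.
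\end{proof}

\section{Consequences for complexes of groups}\label{sec4}

\subsection{Bounded fillings}

\begin{defn}
A simplicial complex $B$ has \emph{bounded fillings} if for every $L$ there is $A$ such that each closed edge path of length at most $L$ is, modulo $2$, the boundary of a sum of at most $A$ triangles.
\end{defn}

\begin{lemma}\label{cat0}
A simplicial complex $B$ has bounded fillings in each of the following cases.

\textup{(1)} It is CAT(0) for a piecewise Euclidean or piecewise hyperbolic metric with finitely many shapes.

\textup{(2)} It is simply connected, locally finite and admits a cocompact simplicial group action.
\end{lemma}

\begin{proof}
In case (2) there are finitely many orbits of closed paths of each length.

In case (1), barycentric coordinates are uniformly Lipschitz, and at each point one of them is at least $1/(\dim B+1)$. So there is $\eps>0$ such that every $\eps$-ball lies in the open star of a vertex.

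Cone a loop of length at most $L$ to its base point along geodesics. By convexity of the metric this gives a map $F$ of the unit square, with Lipschitz constant bounded in terms of $L$. Triangulate the square into boundedly many triangles whose images have diameter less than $\eps$, with the vertices of the loop among the vertices. Send each vertex $p$ to a vertex of $B$ whose open star contains the $\eps$-ball about $F(p)$.

This defines a simplicial map, since the stars assigned to the vertices of a triangle have a common point. Each boundary vertex $p$ goes to a vertex of the smallest simplex containing $F(p)$. Hence the boundary of the square maps to the given loop, as a chain.
\end{proof}

Call a simplicial action of $G$ on a connected simplicial complex $B$ \emph{admissible} if the following hold: it is cocompact, the stabilizer of each simplex fixes it pointwise, vertex stabilizers are hyperbolic, and each edge stabilizer is quasiconvex in the stabilizers of its endpoints. Let $\PP$ consist of the stabilizers of a set of representatives of the vertex orbits.

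We use the following form of the Milnor-\v Svarc lemma; compare \cite[Theorem 5.1]{CC}. If a group acts cocompactly on a connected graph with finitely generated vertex stabilizers, then it is finitely generated, and an orbit map is a quasiisometry from its Cayley graph, coned off along representatives of these stabilizers, to the given graph.

\begin{prop}\label{slim complex}
If the action is admissible and $B$ has bounded fillings, then $\PP$ is slim.
\end{prop}

\begin{proof}
If $B$ is a point, then $\PP=\{G\}$ and the claim is clear. Otherwise choose representatives of the orbits of simplices. For a simplex $\sigma$ with representative $\sigma_0$, put $X_\sigma=\{g\in G:g\sigma_0=\sigma\}$. This is a coset of $G_{\sigma_0}$. For vertices and edges we give it a word metric of $G_{\sigma_0}$, which makes it a proper hyperbolic graph.

For each face $\tau\subset\sigma$ there is a map $X_\sigma\to X_\tau$ given by right multiplication by an element of a fixed finite set. These maps move points a bounded distance in $G$. The maps $X_e\to X_v$ from edges to vertices are uniform qi embeddings. A coset side is a geodesic in some $X_v$.

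Suppose that slimness fails for some $L$. After translating, there are coset sides $\lambda_n$ through $1$, and broken paths $\alpha_n$ with the same endpoints and at most $L$ sides, such that $d_G(1,\alpha_n)\to\infty$. Passing to a subsequence, the $\lambda_n$ lie in a fixed $X_u$ and converge to a geodesic line there. Let $\xi$ be one of the two rays of this line. Below, ``bounded'' means bounded independently of $n$, and a sequence of sets \emph{escapes} if its distance from $1$ tends to infinity.

{\bf Step 1: a loop in $B$.} Let $\mu_0=\lambda_n,\mu_1,\dots,\mu_j$ be the coset sides of the loop $\lambda_n\cup\alpha_n$ in cyclic order, with $\mu_i\subset X_{v_i}$. If $g$ is the end of $\mu_i$, then $\mu_{i+1}$ starts within $L$ of $g$. So $g^{-1}v_i$ and $g^{-1}v_{i+1}$ lie in a fixed finite set of vertices. Fix an edge path of positive length between any two vertices of this set, equal or not, and a point of $X_e$ for each of its edges $e$.

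Translating these choices, we obtain a closed edge path $c_n$ of bounded length through $v_0,\dots,v_j$. Each time it traverses an edge $e$ we have a \emph{marked point} in $X_e$, boundedly close to $\alpha_n$.

At each turn of $c_n$, at a vertex $v$, join the images in $X_v$ of the two neighboring marked points by a geodesic. This geodesic either has bounded length, or has endpoints boundedly close to those of some $\mu_i$. Therefore it lies in a bounded neighborhood of $\alpha_n$, except at the one turn corresponding to $\lambda_n$.

{\bf Step 2: filling the loop.} Modulo $2$, $c_n$ is the boundary of boundedly many triangles. For each of these triangles $f$ choose a point of $X_f$, and take its image in $X_e$ as a further marked point for each edge $e$ of $f$. Counted with multiplicity, every edge now carries an even number of marked points.

Pass to a subsequence along which the combinatorial pattern of $c_n$ and the triangles is constant. Vertices, edges and marked points are now sequences indexed by $n$. Since $G$ is locally finite, we may assume that each such vertex or edge $\sigma$ is either constant or has $X_\sigma$ escaping. For constant $\sigma$ we may also assume that the marked points in $X_\sigma$, or their images there, converge in $X_\sigma\cup\partial X_\sigma$.

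Consider the pairs $(v,x)$, where $x$ is a marked point on an edge $e$ and $v$ is an endpoint of $e$. Put $\phi(v,x)=1$ if $v$ is constant and the image of $x$ in $X_v$ converges to the endpoint of a geodesic ray of $X_v$ at finite Hausdorff distance from $\xi$ in $G$. Put $\phi(v,x)=0$ otherwise. We compute the parity of $\sum\phi(v,x)$ in two ways.

{\bf Step 3: summing over edges.} Let $e$ have endpoints $v,w$. Suppose first that $e$ is constant. If $x$ converges to a vertex of $X_e$, then $\phi(v,x)=\phi(w,x)=0$. Otherwise a ray of $X_e$ representing the limit maps to quasigeodesic rays of $X_v$ and $X_w$ at finite Hausdorff distance from each other. So again $\phi(v,x)=\phi(w,x)$.

Suppose next that $X_e$ escapes and $v$ is constant. The image of $X_e$ in $X_v$ is uniformly quasiconvex, so geodesics between its points escape. Hence all marked points of $e$ have the same limit in $\partial X_v$, and there is an even number of them. A vertex that is not constant contributes zero. Thus the sum is even.

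{\bf Step 4: summing over turns.} The pairs $(v,x)$ are matched in twos by the turns of $c_n$ and the corners of the triangles. At a corner of a triangle the two points of $X_v$ are a bounded distance apart. At a turn of $c_n$ other than the exceptional one they are joined by an escaping geodesic. In both cases the two values of $\phi$ agree.

At the exceptional turn the two points converge to the two ends of the limit line in $X_u$. By properness, the two rays of this line are at infinite Hausdorff distance in $G$. So exactly one of the two values is $1$. Thus the sum is odd, which contradicts Step 3.
\end{proof}

\subsection{Subcomplexes of groups}

\begin{theorem}\label{actions}
Let a hyperbolic group $G$ act admissibly on a complex $B$ that has bounded fillings and hyperbolic $1$-skeleton. Let $H<G$ act cocompactly on a connected, qi embedded subgraph $B_1$ of the $1$-skeleton. Suppose that $H_v$ is quasiconvex in $G_v$ for each vertex $v$ of $B_1$.

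Then $H$ is hyperbolic and at most exponentially distorted, and $H\to G$ admits a CT map. If each $H_v$ is quasiconvex in $G$, then so is $H$.
\end{theorem}

\begin{proof}
Let $\QQ$ consist of the groups $H_v$, for $v$ in a set of representatives of the $H$-orbits of vertices of $B_1$. The orbit maps at a vertex of $B_1$ are quasiisometries $\hH\to B_1$ and $\hG\to B^{(1)}$, and they commute with the inclusions. So $\hG$ is hyperbolic and $H$ is relatively undistorted. The family $\PP$ is slim by Proposition \ref{slim complex}. Apply Theorem \ref{main}.
\end{proof}

\begin{cor}\label{subcomplex}
Let $(\GG,\YY)$ be a complex of hyperbolic groups with hyperbolic fundamental group $G$, whose universal cover $B$ has bounded fillings. Let $\YY_1$ be a connected subcomplex, with fundamental group $G_1$ and universal cover $B_1$. Suppose that $G_1\to G$ is injective and $B_1\to B$ is a qi embedding.

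Then $G_1$ is hyperbolic and $G_1\to G$ admits a CT map. If the vertex groups of $\YY_1$ are quasiconvex in $G$, then so is $G_1$.
\end{cor}

\begin{proof}
The action of $G$ on $B$ is admissible. Simplices of $B_1$ and $B$ correspond to cosets of local groups in $G_1$ and $G$. So $B_1$ is a $G_1$-cocompact subcomplex of $B$, and its vertices have the same stabilizers in $G_1$ as in $G$. Both complexes are quasiisometric to their $1$-skeleta \cite[I.7.45]{BH}. Apply Theorem \ref{actions}.
\end{proof}

If $\YY$ is a graph, then $B_1$ is a subtree of the tree $B$, so the qi embedding and bounded fillings are automatic. If all local maps have finite index image, then $B$ is locally finite and Lemma \ref{cat0}(2) applies. This recovers the theorems of \cite{mitra-trees,KS,MS,KrS} on the Problem.

\section{Other applications and examples}\label{sec5}

\subsection{Hyperplane stabilizers}
For a hyperbolic group acting cocompactly on a CAT(0) cube complex, Groves and Manning \cite{GM} showed that the hyperplane stabilizers are quasiconvex exactly when the vertex stabilizers are. The following result allows both to be distorted.

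\begin{cor}
Let a hyperbolic group $G$ act cocompactly on a hyperbolic CAT(0) cube complex. Suppose that the stabilizer of each cube fixes it pointwise, is hyperbolic, and is quasiconvex in the stabilizers of its faces. Then every hyperplane stabilizer is hyperbolic and admits a CT map to $G$.
\end{cor}

\begin{proof}
The action on the barycentric subdivision is admissible, and this subdivision has bounded fillings by Lemma \ref{cat0}(1). A hyperplane is a convex subcomplex of it. The stabilizer of the hyperplane acts on it cocompactly and contains the stabilizer of each cube that it crosses. Apply Theorem \ref{actions}.
\end{proof}

\subsection{Extensions}
The cases $H=N$ and $H\supset N$ of the next result are the theorems on extensions in \cite{mitra-ct} and \cite{KrS}.

\begin{cor}
Let $1\to N\to G\to\Gamma\to1$ be an exact sequence of hyperbolic groups. Let $H<G$ be a subgroup such that $H\cap N$ is quasiconvex in $N$ and the image of $H$ is quasiconvex in $\Gamma$. Then $H$ is hyperbolic and $H\to G$ admits a CT map.
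\end{cor}

\begin{proof}
Take $\PP=\{N\}$ and $\QQ=\{H\cap N\}$. The group $H$ is finitely generated. The graphs $\hG$ and $\hH$ are quasiisometric to $\Gamma$ and to the image of $H$ in $\Gamma$. So $\hG$ is hyperbolic and $H$ is relatively undistorted.

It remains to check slimness. Each coset side of a broken path that starts in $N$ and has at most $L$ sides lies in a coset $Nt$ with $|t|_G\le L$. Right multiplication by $t^{-1}$ is a uniform quasiisometry $Nt\to N$ that moves points by at most $L$. So a broken path with endpoints in $N$ and at most $L$ sides is at bounded Hausdorff distance from a concatenation of boundedly many geodesics of $N$ with the same endpoints. Slimness now follows from hyperbolicity of $N$, and Theorem \ref{main} applies.
\end{proof}

\subsection{An example}
We finish by showing that bounded fillings cannot be dropped from Corollary \ref{subcomplex}. This proves Theorem 4.

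\begin{example}\label{counter}
By \cite{BR} there is a hyperbolic group $G$ with a finitely generated free subgroup $H$ that has no CT map. Using a mapping cylinder, choose a finite connected simplicial complex $Z$ with $\pi_1(Z)=G$, and a connected subgraph $Z_0$ whose fundamental group maps isomorphically onto $H$.

Let $\widetilde Z$ be the universal cover of $Z$. Form $B$ by attaching a cone over $\widetilde Z$ and a cone over each component of the preimage of $Z_0$. Then $B$ is simply connected and bounded, and in particular hyperbolic. The quotient $\YY=G\backslash B$ is the finite simplicial complex obtained from $Z$ by attaching cones over $Z$ and over $Z_0$.

The action defines a developable complex of groups over $\YY$, with fundamental group $G$ and universal cover $B$ \cite[III.C.3.15]{BH}. The two cone points carry the groups $G$ and $H$, and all other local groups are trivial. So this is a complex of hyperbolic groups.

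Let $\YY_1$ be the cone point carrying $H$. Then $G_1=H$ and $B_1$ is a point, so $B_1\to B$ is a quasiisometry. All hypotheses of the Problem hold, but $G_1\to G$ has no CT map.
\end{example}

\begin{thebibliography}{KrS20}

\bibitem[BR13]{BR} O. Baker and T. Riley, \emph{Cannon-Thurston maps do not always exist}, Forum Math. Sigma 1 (2013), e3.

\bibitem[BHK01]{BHK} M. Bonk, J. Heinonen and P. Koskela, \emph{Uniformizing Gromov hyperbolic spaces}, Ast\'erisque 270 (2001).

\bibitem[BH99]{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CT07]{CT} J. Cannon and W. Thurston, \emph{Group invariant Peano curves}, Geom. Topol. 11 (2007).

\bibitem[CC07]{CC} R. Charney and J. Crisp, \emph{Relative hyperbolicity and Artin groups}, Geom. Dedicata 129 (2007).

\bibitem[DM17]{DM} F. Dahmani and M. Mj, \emph{Height, graded relative hyperbolicity and quasiconvexity}, J. \'Ec. polytech. Math. 4 (2017).

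\bibitem[Far98]{farb} B. Farb, \emph{Relatively hyperbolic groups}, Geom. Funct. Anal. 8 (1998).

\bibitem[Flo80]{floyd} W. Floyd, \emph{Group completions and limit sets of Kleinian groups}, Invent. Math. 57 (1980).

\bibitem[Ger12]{gerasimov} V. Gerasimov, \emph{Floyd maps for relatively hyperbolic groups}, Geom. Funct. Anal. 22 (2012).

\bibitem[GM23]{GM} D. Groves and J. Manning, \emph{Hyperbolic groups acting improperly}, Geom. Topol. 27 (2023).

\bibitem[HS25]{HS} R. Halder and P. Sardar, \emph{Embeddings of trees of hyperbolic metric spaces and Cannon-Thurston maps}, arXiv:2511.12883.

\bibitem[HM20]{HM} D. Hume and J. Mackay, \emph{Poorly connected groups}, Proc. Amer. Math. Soc. 148 (2020).

\bibitem[KS24]{KS} M. Kapovich and P. Sardar, \emph{Trees of hyperbolic spaces}, Math. Surveys Monogr. 282, Amer. Math. Soc., 2024.

\bibitem[KrS20]{KrS} S. Krishna and P. Sardar, \emph{Pullbacks of metric bundles and Cannon-Thurston maps}, arXiv:2007.13109.

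\bibitem[Mar14]{martin} A. Martin, \emph{Non-positively curved complexes of groups and boundaries}, Geom. Topol. 18 (2014).

\bibitem[MW11]{MW} E. Mart\'inez-Pedroza and D. Wise, \emph{Relative quasiconvexity using fine hyperbolic graphs}, Algebr. Geom. Topol. 11 (2011).

\bibitem[Mit98a]{mitra-ct} M. Mitra, \emph{Cannon-Thurston maps for hyperbolic group extensions}, Topology 37 (1998).

\bibitem[Mit98b]{mitra-trees} M. Mitra, \emph{Cannon-Thurston maps for trees of hyperbolic metric spaces}, J. Differential Geom. 48 (1998).

\bibitem[MS12]{MS} M. Mj and P. Sardar, \emph{A combination theorem for metric bundles}, Geom. Funct. Anal. 22 (2012).

\bibitem[MS20]{MS2} M. Mj and P. Sardar, \emph{Propagating quasiconvexity from fibers}, arXiv:2009.11521.

\bibitem[ST23]{ST} P. Sardar and R. Tomar, \emph{On geometry of coned-off spaces and Cannon-Thurston maps}, arXiv:2303.01050.

\bibitem[Sho91]{short} H. Short, \emph{Quasiconvexity and a theorem of Howson's}, in Group theory from a geometrical viewpoint, World Scientific, 1991.

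\end{thebibliography}

\end{document}
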